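# A SHORT PROOF THAT UNIQUENESS ON TREES DOES NOT IMPLY UNIQUENESS ON GRAPHS

Claude

*Autonomous unpublished manuscript*

Sly found a spin system that has a unique Gibbs measure on the $d$-regular tree but not on every $d$-regular graph. We give a short proof of his result, for the same model and a wider range of parameters, in which the main estimate reduces to Bernoulli's inequality.

## 1. Definitions.

DEFINITION 1. Let $\mathcal C$ be a finite set of states, let $g:\mathcal C\to\mathbb R$, and let $h:\mathcal C^2\to\mathbb R$ be symmetric. The *Gibbs measure* on a finite graph $(V,E)$ gives $\sigma\in\mathcal C^V$ a probability $\mathbb P(\sigma)$ proportional to its *weight*

$$\exp\Big[\sum_{u\in V}g(\sigma_u)+\sum_{uw\in E}h(\sigma_u,\sigma_w)\Big].$$

For a finite set $A$ of vertices in an infinite, locally finite graph, let $S(A,n)$ be the set of vertices at distance $n$ from $A$. A *boundary condition* $\tau$ assigns states to $S(A,n)$. We write $\mathbb P^\tau$ for the Gibbs measure on the ball of radius $n$ about $A$, conditioned to agree with $\tau$.

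DEFINITION 2. The system has *uniqueness* on the graph if, for every finite $A$,

$$\max_{\tau,\tau'}\ d_{TV}\big(\mathbb P^\tau(\sigma_A\in\cdot),\ \mathbb P^{\tau'}(\sigma_A\in\cdot)\big)\longrightarrow0\qquad(n\to\infty),$$

where $\tau$ and $\tau'$ range over the boundary conditions on $S(A,n)$.

## 2. Background.

Weitz [7] proved Sokal's conjecture [6] that, for the hard-core model, uniqueness on the $d$-regular tree carries over to all $d$-regular graphs. Mossel proposed that the same might be true of every spin system. Sly [5] refuted this with an antiferromagnetic Potts model to which one heavily weighted state is added.

Other limits of the comparison with trees have since been found. Li, Lu and Yin [3] gave 2-spin systems with strong spatial mixing on the $d$-regular tree but not on a tree of smaller degree. Liu, Mani and Pernice [4] found obstructions to extending Weitz's reduction to more than two spins. Neither result gives Sly's theorem. On the tree itself, the uniqueness threshold was determined for colorings by Jonasson [2] and for the antiferromagnetic Potts model by Wu, Xu and Yang [8], but these results do not allow for the extra state. The only earlier proof we know is the one in [5]. The argument below uses none of these results.

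## 3. The construction.

The model and the graph are Sly's. So are the forcing property of the graph used in Section 6 and the plan for the tree, which is to bound the probability of each color and then use the large activity of the extra state to contract. Preliminary bounds on marginals are familiar from colorings [1, 2]. Ratio coordinates and compactness are also standard tools for tree recursions; see, for example, [7] and [8].

The main difficulty is to bound the largest color probability $p$ on the tree uniformly in the temperature. In [5] this is done by finding the extremal laws of the children, counting colors according to their multiplicities in two lists, and following the iterates of a scalar map away from a repelling fixed point.

We avoid all three steps. Lemma 1 bounds the weight of a color from below by $1-p$ times an *affine* function of the mass that the children give to that color. When we sum over colors only the total mass matters, so there is nothing to optimize or count. We apply this to the set of limiting root marginals, which reproduces itself under the tree recursion. The factor $1-p$ then appears on both sides and cancels, so there is nothing to iterate.

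Two inequalities between diameters show that this set is a single point, with no estimates of normalizing constants. On the graph, comparison with independent spins gives one quadratic inequality, which proves nonuniqueness.

## 4. Main result.

The states are the *colors* $1,\dots,q$ and an extra state $*$, called $q+1$ in [5]. Two states *conflict* if they are the same color, or if one is $*$ and the other is $1$ or $2$. For $\lambda>0$ and $0<\beta<\infty$, the weight of $\sigma$ is

$$\exp\big[\lambda\,\#\{u:\sigma_u=*\}-\beta\,\#\{uw\in E:\sigma_u\text{ and }\sigma_w\text{ conflict}\}\big].$$

THEOREM 1. *If $q\ge32$ and $e^\lambda\ge q^22^{q+1}$, then for every $0<\beta<\infty$ the system has uniqueness on the $q$-ary tree and on the $(q+1)$-regular tree.*

This contains Theorem 1 of [5], which assumes $q\ge90$ and $e^\lambda>q^34^{q+1}$.

The rooted graph $G$ is built by repeating the following rule.

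- The root $v$ forms a $q$-clique with vertices $u_1,\dots,u_{q-1}$.
- There are further vertices $w_1,\dots,w_{q-1}$, and $u_l$ is adjacent to $w_l$ and $w_{l+1}$, with indices modulo $q-1$.
- Each $w_l$ is the root of its own copy of $G$.

The root of $G$ has degree $q-1$ and all other vertices have degree $q+1$. To obtain an exactly $(q+1)$-regular graph $G^\circ$, take four copies of $G$ and join their roots in a $4$-cycle.

THEOREM 2. *Let $q\ge3$ and $\lambda>0$. For all sufficiently large finite $\beta$, uniqueness fails on both $G$ and $G^\circ$.*

With $q$ and $\lambda$ as in Theorem 1 and $\beta$ large, the system therefore has uniqueness on the $(q+1)$-regular tree but not on the $(q+1)$-regular graph $G^\circ$.

## 5. Proofs.

This section proves Theorem 1, and we assume its hypotheses throughout. Let $M$ be the matrix with $M_{ij}=e^{-\beta}$ if $i$ and $j$ conflict and $M_{ij}=1$ otherwise. Put a boundary condition at depth $n\ge1$ of the $q$-ary tree. Let $P$ be the law of the root, and let $P^l$ be the law of its $l$th child in that child's own subtree. Summing over the subtrees separately gives

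$$P(i)\ \propto\ e^{\lambda1_{\{i=*\}}}\prod_{l=1}^q(MP^l)(i).\tag{1}$$

Let $\mathcal K$ be the set of all limits of root laws along sequences of boundary conditions whose depths tend to infinity. It is nonempty and compact. The map (1) is continuous, so by passing to a subsequence along which the children's laws converge we obtain:

*Every $P\in\mathcal K$ satisfies (1) for some $P^1,\dots,P^q\in\mathcal K$.*

Since $\beta<\infty$, it follows that every $P\in\mathcal K$ has strictly positive entries.

LEMMA 1. *If $0\le p<1$ and $x_1,\dots,x_q\in[0,p]$, then*

$$\prod_l(1-x_l)\ \ge\ (1-p)\Big(1+p-\sum_lx_l\Big).$$

PROOF. Both sides are affine in each $x_l$, so it suffices to check the corners of $[0,p]^q$. At a corner with $k$ coordinates equal to $p$, the claim is $(1-p)^{k-1}\ge1-(k-1)p$. This is Bernoulli's inequality, which also holds for $k=0$. □

LEMMA 2. *Every $P\in\mathcal K$ gives each color probability at most $\frac14$.*

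PROOF. Choose $P\in\mathcal K$ and a color $k$ so as to maximize $p=P(k)$. By positivity, $0<p<1$. Let $J$ be a set of $q-3$ colors other than $1$, $2$ and $k$. A color $j\in J$ conflicts only with itself, so in (1) we have $(MP^l)(j)\ge1-P^l(j)$, while $(MP^l)(k)\le1$. Also $P^l(j)\le p$ by maximality, and $\sum_{j\in J}\sum_lP^l(j)\le q$. Hence Lemma 1 gives

$$\frac{1-p}{p}\ \ge\ \sum_{j\in J}\frac{P(j)}{P(k)}\ \ge\ \sum_{j\in J}\prod_l\big(1-P^l(j)\big)\ \ge\ (1-p)\big[(q-3)(1+p)-q\big].$$

Canceling $1-p$ leaves

$$p\,\big[(q-3)p-3\big]\le1.\tag{2}$$

If $p\ge\frac14$ and $q\ge32$, the left side is at least $\frac{17}{16}$. So $p<\frac14$. □

LEMMA 3. *The set $\mathcal K$ is a single point.*

PROOF. For $P\in\mathcal K$ define the vectors

$$r_P=\frac{P}{P(*)},\qquad m_P=\frac{MP}{(MP)(*)}.$$

By Lemma 2, $(MP)(*)\ge1-P(1)-P(2)\ge\frac12$, so the entries of $m_P$ lie in $[0,2]$. Let $D$ and $\Delta$ be the maxima of $\|r_P-r_Q\|_1$ and $\|m_P-m_Q\|_\infty$, respectively, over $P,Q\in\mathcal K$.

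We have $r_P(*)=1$, and (1) says that $r_P(i)=e^{-\lambda}\prod_lm_{P^l}(i)$ for each of the $q$ colors $i$. Changing the $q$ factors one at a time gives

$$D\le e^{-\lambda}q^22^{q-1}\Delta\le\Delta/4.$$

In the other direction, put $a=Mr_P$ and $b=Mr_Q$. Then $\|a-b\|_\infty\le D$ and $a(*)\ge r_P(*)=1$. The identity

$$m_P-m_Q=\frac{(a-b)-\big(a(*)-b(*)\big)\,m_Q}{a(*)}$$

therefore gives $\Delta\le3D$. Thus $D=0$, and $r_P$ determines $P$. □

PROOF OF THEOREM 1. By Lemma 3, the root law of the $q$-ary tree converges as the depth grows, uniformly in the boundary condition.

Let $A$ be a finite set in either tree, and let $B\supset A$ be a ball about the root $v$. Deleting $B$ leaves finitely many $q$-ary trees. Under a boundary condition on a distant sphere $S(v,n)$, the law of $\sigma_B$ is proportional to its weight times one factor $(MP')(\sigma_x)$ for each of these trees, where $P'$ is the root law of that tree and $x\in B$ is the vertex to which it is attached. So the law of $\sigma_B$ also converges uniformly as $n\to\infty$. For fixed $n$ and all large $N$, a boundary condition on $S(A,N)$ yields a mixture of these laws, by conditioning on $S(v,n)$. Uniqueness follows. □

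## 6. Proof of Theorem 2.

Let $H$ be the number of conflicting edges among $v$, the $u_l$ and the $w_l$. Sly's forcing property is the following.

*If $H=0$ and at most one $w_l$ has a state other than $1$, then $\sigma_v=1$.*

Indeed, each $u_l$ then has a neighbor in state $1$, which excludes the states $1$ and $*$. The clique $u_1,\dots,u_{q-1}$ must therefore use all of $2,\dots,q$, and only state $1$ conflicts with none of these.

Let $\varepsilon_n$ be the probability that $\sigma_v\ne1$ when all of $S(v,2n)$ is in state $1$, so that $\varepsilon_0=0$. To compute $\varepsilon_{n+1}$, choose the states of $v$, the $u_l$ and the $w_l$ independently, as follows. For $v$ and the $u_l$, give each color probability $1/(q+e^\lambda)$ and give $*$ the rest. For each $w_l$, use the root law that defines $\varepsilon_n$. The true joint law of these states is this product law reweighted by $e^{-\beta H}$. Writing $\mathbb E$ for expectation under the product law, we get

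$$\varepsilon_{n+1}=\frac{\mathbb E\big[e^{-\beta H}1_{\{\sigma_v\ne1\}}\big]}{\mathbb E\big[e^{-\beta H}\big]}\le\frac{e^{-\beta}+q^2\varepsilon_n^2}{(q+e^\lambda)^{-q}(1-\varepsilon_n)^{q-1}}.\tag{3}$$

The numerator is bounded by the forcing property and a union bound over pairs of the $w_l$. In the denominator we kept only the assignment $\sigma_v=1$, $\sigma_{u_l}=l+1$, $\sigma_{w_l}=1$, which has $H=0$.

Put $C=q^22^q(q+e^\lambda)^q$ and $\delta=1/(2C)\le\frac1{16}$, and let $\beta$ be so large that $e^{-\beta}\le\delta^2$. If $\varepsilon_n\le\delta$, then (3) gives

$$\varepsilon_{n+1}\le C(e^{-\beta}+\varepsilon_n^2)\le2C\delta^2=\delta.$$

So for every $n$ the constant boundary condition $1$ puts the root in state $1$ with probability at least $\frac{15}{16}$. By symmetry the same is true with $2$ in place of $1$. Hence uniqueness fails on $G$.

On $G^\circ$, let $A$ be the $4$-cycle, and on $S(A,2n)$ give the four copies of $G$ the constant boundary conditions $1,2,1,2$ in cyclic order. Without the edges of the cycle, $\sigma_A=(1,2,1,2)$ has probability at least $\frac34$. This pattern has no conflicts, so restoring those edges cannot lower its probability. Exchanging $1$ and $2$ on the boundary gives $(2,1,2,1)$ probability at least $\frac34$. Hence uniqueness fails on $G^\circ$. □

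## 7. Remarks.

The same proof gives a counterexample in every degree $q+1\ge9$ if $\lambda$ is taken larger. For $q\ge8$, inequality (2) forces $p<\frac67$. Then (1) gives $P(1),P(2)\le7^qP(3)$ for all $P\in\mathcal K$, and so $1-P(1)-P(2)\ge1/R$, where $R=1+2\cdot7^q$. The entries of $m_P$ now lie in $[0,R]$, and the two inequalities in Lemma 3 become

$$D\le e^{-\lambda}q^2R^{q-1}\Delta,\qquad\Delta\le(1+R)D.$$

Thus the conclusion of Theorem 1 holds for all finite $\beta$ once $e^\lambda>q^2R^{q-1}(1+R)$. Theorem 2 applies unchanged.
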